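\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{A Gradient Estimate for Geodesics\\ in the Space of K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_t$ be a $C^3$ geodesic joining two K\"ahler potentials $u_0,u_1$ on a
compact K\"ahler manifold. Darvas proved that every critical point of
$\dot u_0$ is a critical point of $u_1-u_0$, and that $\dot u_0$ is a Morse
function whenever $u_1-u_0$ is. We obtain both statements at once from the
pointwise estimate $|d(u_1-u_0)|\le C|d\dot u_0|$, which is proved by
differentiating the geodesic equation once and applying Gr\"onwall's
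inequality. The Monge--Amp\`ere foliation is not used. We also give an
elementary proof of Darvas's application, that an open set of pairs of
potentials cannot be joined by smooth geodesics. This proof includes
$\mathbb{CP}^1$, the case he left open.
\end{abstract}

\section{Introduction}

Throughout, $(X,\omega_0)$ is a connected compact K\"ahler manifold of complex
dimension $n\ge1$, and
\[
\HH=\{v\in C^\infty(X):\ \omega_0+\ddbar v>0\}.
\]
Mabuchi \cite{M} gave $\HH$ the Riemannian metric whose squared norm at $v$ is
$\xi\mapsto\int_X\xi^2(\omega_0+\ddbar v)^n$, and Donaldson \cite{D1} asked
whether any two points of $\HH$ lie on a smooth geodesic.

The question can be phrased as a Dirichlet problem, following Semmes \cite{S}.
Let $S=\{s\in\mathbb C:0<\operatorname{Im}s<1\}$, and let $\omega$ be the
pullback of $\omega_0$ to $\overline S\times X$. A smooth geodesic $u_t$ from
$u_0\in\HH$ to $u_1\in\HH$ defines a real function
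$u(s,x)=u_{\operatorname{Im}s}(x)$ on $\overline S\times X$ such that
\begin{equation}\label{bvp}
\begin{aligned}
&(\omega+\ddbar u)^{n+1}=0\ \text{ and }\ (\omega+\ddbar u)^n\neq0
  \ \text{ at every point},\\
&u(s,x)\ \text{ is independent of }\operatorname{Re}s,\\
&u(0,\cdot)=u_0,\qquad u(i,\cdot)=u_1.
\end{aligned}
\end{equation}
For any solution of \eqref{bvp} we write $u_t=u(it,\cdot)$, and a dot denotes
$\partial/\partial t$. The forms $\omega_0+\ddbar u_t$ are \emph{not} assumed
to be nondegenerate for $0<t<1$.

If the condition on the $n$th power is dropped, there is always a weak
$\omega$-plurisubharmonic solution (Chen \cite{C}), and it is of class
$C^{1,1}$ (Chu--Tosatti--Weinkove \cite{CTW}). Lempert and Vivas \cite{LV}
showed that $C^3$ solutions can fail to exist when $X$ has an isometric
holomorphic involution with an isolated fixed point. Darvas and Lempert
\cite{DL} lowered $C^3$ to $C^2$ under the same hypothesis. Darvas \cite{Da}
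then found a Morse theoretic substitute for the symmetry. Our main purpose is
to give a short proof of his theorem, in the following stronger form. Here and
below $d$ is the differential on $X$, and norms are taken with respect to
$\omega_0$.

\begin{theorem}\label{main}
If $u\in C^3(\overline S\times X)$ solves \eqref{bvp}, then there is a constant
$C$, depending on $u$, such that
\begin{equation}\label{est}
|d(u_1-u_0)|\le C\,|d\dot u_0|\qquad\text{at every point of }X.
\end{equation}
Consequently each critical point $x$ of $\dot u_0$ is a critical point of
$u_1-u_0$, and
\[
\Ker\Hess\dot u_0(x)\subseteq\Ker\Hess(u_1-u_0)(x).
\]
In particular, if $u_1-u_0$ is a Morse function, then so is $\dot u_0$.
\end{theorem}

The consequences of \eqref{est} listed here are the results of
\cite[Theorem 1.1 and Section 3]{Da}. The proof there, which builds on
\cite{LV}, identifies a leaf of the Monge--Amp\`ere foliation, linearizes the
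foliation along that leaf, and uses analytic continuation to carry information
across the strip. We only use the fact that the geodesic equation is quadratic
in $d\dot u_t$, so that its derivative is bounded by a multiple of
$|d\dot u_t|$. No Hessian has to be followed along the geodesic, because the
statement about Hessians is the linearization of \eqref{est} at a critical
point.

When all $u_t$ lie in $\HH$, it is well known that $\dot u_t$ is carried along
by a time dependent gradient flow (see \cite{S,D1}), and this also explains why
its critical points persist. Our estimate is related to that fact, but it needs
no flow and it allows the intermediate forms to degenerate.

We also reprove the application given in \cite{Da}.

\begin{theorem}\label{nogeo}
On every $(X,\omega_0)$, the set of pairs $u_0,u_1\in\HH$ that are not joined
by a smooth geodesic has nonempty interior in $C^\infty(X)\times C^\infty(X)$.
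\end{theorem}

For $X\ne\mathbb{CP}^1$ this is \cite[Theorem 1.2]{Da}. On $\mathbb{CP}^1$ such
pairs exist by \cite{LV}. Whether they fill an open set is asked in \cite{Da},
and we are not aware of an earlier answer. Since smooth geodesics solve
\eqref{bvp}, Theorem \ref{nogeo} is contained in the next statement.

\begin{theorem}\label{noc3}
On every $(X,\omega_0)$ there is a nonempty set of pairs
$(u_0,u_1)\in\HH\times\HH$, open in the $C^2$ topology, for which \eqref{bvp}
has no $C^3$ solution.
\end{theorem}

The plan of the proof is that of \cite{Da}: a saddle point of $u_1-u_0$ is
forced to be critical for $\dot u_0$, and the Hessian there is too large. We
carry out the two steps differently. The saddle is detected by a barrier that
makes $\dot u_0$ uniformly close to $u_1-u_0$. This replaces the use of a Morse
function with the fewest possible critical points, which on $\mathbb{CP}^1$ has
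no saddle. The Hessian is bounded by a convexity argument in the variable $t$,
in place of the Poisson integral estimate of \cite{DL}.

\section{The Monge--Amp\`ere equation in coordinates}

We regard $u$ as a function of $(t,x)\in[0,1]\times X$. In holomorphic
coordinates $z_j=x_j+iy_j$ on $X$, write
$\omega_0+\ddbar u_t=i\sum g_{j\bar k}(t,x)\,dz_j\wedge d\bar z_k$. On
functions of $t=\operatorname{Im}s$ the operator $2i\,\partial/\partial s$ and
its conjugate both act as $\partial/\partial t$. Hence, in the frame
$2i\,\partial/\partial s,\partial/\partial z_1,\dots,\partial/\partial z_n$,
the form $\omega+\ddbar u$ has the Hermitian matrix
\begin{equation}\label{matrix}
M(u)=\begin{pmatrix}\ddot u&\dot u_{\bar z_k}\\
\dot u_{z_j}&g_{j\bar k}\end{pmatrix}.
\end{equation}
The first line of \eqref{bvp} says that $M(u)$ has rank $n$ everywhere. Where
$g=(g_{j\bar k})$ is invertible, the equation $\det M(u)=0$ takes the usual
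form
\begin{equation}\label{geo}
\ddot u=\sum_{j,k}g^{j\bar k}\,\dot u_{z_j}\dot u_{\bar z_k}.
\end{equation}
If $u\in C^3$, every factor on the right of \eqref{geo} is of class $C^1$.

\section{Proof of Theorem \ref{main}}

Let $p=(\ddot u,d\dot u_t)$ be the full differential of $\dot u$ on
$[0,1]\times X$. It is of class $C^1$, and for fixed $x$ it is a curve in the
Euclidean space $\mathbb R\oplus T_x^*X$. Its $t$-derivative
$\dot p=(\partial_t\ddot u,d\ddot u_t)$ is the full differential of $\ddot u$.

\begin{lemma}\label{gronwall}
There is a constant $C$ such that $|p(t,x)|\le C|d\dot u_0(x)|$ for all
$(t,x)\in[0,1]\times X$.
\end{lemma}

\begin{proof}
We claim that $|\dot p|\le C_1|p|$ for some constant $C_1$. By compactness it
is enough to check this near each point. Near a point where $p\ne0$ it holds by
continuity. At a point where $p=0$, the first row and column of $M(u)$ vanish,
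so $g$ has rank $n$, and \eqref{geo} holds in a neighborhood. Differentiate
\eqref{geo} once, in $t$ or along $X$. Each resulting term retains an
undifferentiated factor $\dot u_{z_j}$ or $\dot u_{\bar z_k}$, and its other
factors are continuous. Thus $\dot p=O(|p|)$ near this point too.

It follows that $\partial_t|p|^2\le2C_1|p|^2$, and so
$|p(t,x)|\le e^{C_1}|p(0,x)|$. Finally, $g$ is positive definite at $t=0$, so
\eqref{geo} gives $|p(0,x)|\le C_2|d\dot u_0(x)|$.
\end{proof}

Since $d(u_1-u_0)=\int_0^1d\dot u_t\,dt$, the lemma yields \eqref{est}. In
particular, a critical point $x$ of $\dot u_0$ is critical for $u_1-u_0$. In a
chart around $x$, evaluate \eqref{est} at $x+\varepsilon\xi$, divide by
$\varepsilon$ and let $\varepsilon\downarrow0$. This gives
\[
|\Hess(u_1-u_0)(x)\,\xi|\le C\,|\Hess\dot u_0(x)\,\xi|,\qquad\xi\in T_xX,
\]
and the inclusion of the kernels follows. So if $x$ is degenerate for
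$\dot u_0$, it is degenerate for $u_1-u_0$. This proves Theorem \ref{main}.
\qed

\section{Proof of Theorem \ref{noc3}}

In this section $v=u_1-u_0$. In the two lemmas, $u$ is a $C^3$ solution of
\eqref{bvp}.

The first lemma is a weaker form of the sharp bound in \cite[Lemma 3.2]{DL}.
The differential equations in its proof were studied by Hu
\cite[Section 2.1]{H} for symmetric nondegenerate geodesics on a torus.

\begin{lemma}\label{hessian}
If $x$ is a critical point of $\dot u_0$, then in any holomorphic chart around
$x$,
\begin{equation}\label{bound}
v_{x_1x_1}(x)\ge-8A,\qquad\text{where }
A=\max\{g_{1\bar1}(0,x),\,g_{1\bar1}(1,x)\}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{gronwall}, $p(t,x)=0$ for all $t$. Hence $g(t,x)$ is invertible
for all $t$, and by continuity it is positive definite. In particular
\eqref{geo} holds near $[0,1]\times\{x\}$. Put
\[
\alpha(t)=\tfrac12(u_t-u_0)_{x_1x_1}(x),\qquad
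\beta(t)=\tfrac12(u_t-u_0)_{y_1y_1}(x),\qquad
a(t)=g_{1\bar1}(t,x),
\]
so that $0<a=a(0)+(\alpha+\beta)/2$. Let $e$ be the coordinate vector of $x_1$.
Since $p(t,x)=0$, Taylor's formula gives, uniformly in $t$,
\begin{align*}
\dot u(t,x+\varepsilon e)-\dot u(0,x+\varepsilon e)
 &=\varepsilon^2\big(\dot\alpha(t)-\dot\alpha(0)\big)+o(\varepsilon^2),\\
\dot u_{z_j}(t,x+\varepsilon e)
 &=\varepsilon\,\dot u_{z_jx_1}(t,x)+o(\varepsilon).
\end{align*}
Integrate \eqref{geo} over $[0,t]$ at the point $x+\varepsilon e$, divide by
$\varepsilon^2$ and let $\varepsilon\to0$. We find that $\alpha\in C^2$ and
\[
\ddot\alpha=\sum_{j,k}g^{j\bar k}\dot u_{z_jx_1}\dot u_{\bar z_kx_1}
\ge\frac{|\dot u_{z_1x_1}|^2}{a}\ge\frac{\dot\alpha^2}{a},
\]
by the Cauchy--Schwarz inequality and the identity
$\operatorname{Re}\dot u_{z_1x_1}=\dot\alpha$. Replacing $z_1$ by $iz_1$ gives
$\ddot\beta\ge\dot\beta^2/a$.

It follows that $a$ is convex, so $a\le A$. Then
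$\ddot\alpha\ge\dot\alpha^2/A$ and $\ddot\beta\ge\dot\beta^2/A$, which means
that $e^{-\alpha/A}$ and $e^{-\beta/A}$ are concave. The value of a positive
concave function on $[0,1]$ at $1/2$ is at least half its value at either
endpoint. Thus
\[
\alpha(\tfrac12)\le\alpha(1)+A\log2,\qquad
\beta(\tfrac12)\le\beta(0)+A\log2=A\log2.
\]
Therefore
$0<2a(\tfrac12)=2a(0)+\alpha(\tfrac12)+\beta(\tfrac12)\le4A+\alpha(1)$. Since
$v_{x_1x_1}(x)=2\alpha(1)$, this proves \eqref{bound}.
\end{proof}

The second lemma uses the standard subsolution for \eqref{bvp} (compare
\cite{C}) and the signature argument from \cite[Proposition 2.3]{LV}.

\begin{lemma}\label{barrier}
If $\kappa>0$ and
$i\partial v\wedge\bar\partial v<\kappa(\omega_0+\ddbar u_l)$ for $l=0,1$, then
$v-\kappa/2\le\dot u_0\le v$.
\end{lemma}

\begin{proof}
The matrix $M(u)$ has constant rank $n$, and so constant signature. At $t=0$ it
has $n$ positive eigenvalues. Hence $M(u)\ge0$ everywhere, so $\ddot u\ge0$ and
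$\dot u_0\le v$.

Let $w=u_0+tv-\kappa t(1-t)/2$. By the hypothesis and \eqref{matrix}, the
matrix $M(w)$ of $\omega+\ddbar w$ is positive definite. At a maximum point of
$w-u$ with $0<t<1$ we would have $M(u)\ge M(w)>0$, contrary to $\det M(u)=0$.
As $w=u$ for $t=0,1$, we conclude that $w\le u$. Differentiating at $t=0$ gives
$v-\kappa/2\le\dot u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noc3}]
Fix a holomorphic chart centered at a point $o\in X$ and containing the closure
of $B=\{|z|<1\}$. Choose a Morse function $f$ on $X$ such that
\[
f=y_1^2-x_1^2+|z_2|^2+\dots+|z_n|^2\quad\text{on }\overline B,
\]
and such that $o$ is its only critical point with value $0$. (Extend the
quadratic form smoothly to $X$ and perturb it outside $\overline B$.) The index
of $o$ is $1$. Fix $\delta>0$ so that $o$ is the only critical point of $f$ in
$K=\{|f|\le3\delta\}$.

For $\varepsilon>0$, let $\mathcal U_\varepsilon$ be the set of pairs
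$(u_0,u_1)\in\HH\times\HH$ with the following properties:
\begin{enumerate}
\item[(a)] $i\partial v\wedge\bar\partial v<
\varepsilon\delta(\omega_0+\ddbar u_l)$ for $l=0,1$;
\item[(b)] $|v-\varepsilon f|<\varepsilon\delta/2$ on $X$;
\item[(c)] at each $x\in K$, either $dv(x)\ne0$, or $x\in B$ and
\eqref{bound} fails in the fixed chart.
\end{enumerate}
These conditions involve only $u_0$ and $u_1$. They are given by strict
inequalities over compact sets, so $\mathcal U_\varepsilon$ is open in the
$C^2$ topology.

\medskip\noindent
\emph{No pair in $\mathcal U_\varepsilon$ admits a $C^3$ solution.}
Suppose that $u$ is such a solution, and put $h=\dot u_0/\varepsilon$. Then
$h\in C^2(X)$, and $|h-f|<\delta$ by (a), (b) and Lemma \ref{barrier}. We show
that $h$ has a critical value in $[-2\delta,2\delta]$, by the interleaving
argument familiar from \cite{CEH}. With $F_c=\{f\le c\}$ and $G_c=\{h\le c\}$,
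we have inclusions of pairs
\[
(F_\delta,F_{-3\delta})\subset(G_{2\delta},G_{-2\delta})
\subset(F_{3\delta},F_{-\delta}).
\]
A sublevel set keeps its homotopy type when the level moves through regular
values, and gains a $1$-cell when the level crosses a single nondegenerate
critical point of index $1$ \cite[Theorems 3.1 and 3.2]{Mi}. So the composite
inclusion induces an isomorphism $\mathbb Z\to\mathbb Z$ on the first homology
groups, and hence $H_1(G_{2\delta},G_{-2\delta})\neq0$. If $h$ had no critical
value in $[-2\delta,2\delta]$, the flow of the $C^1$ field
$-\nabla h/|\nabla h|^2$ would deformation retract $G_{2\delta}$ onto
$G_{-2\delta}$, and this group would vanish.

Thus $\dot u_0$ has a critical point $x$ with $|h(x)|\le2\delta$, so that
$x\in K$. By Theorem \ref{main}, $dv(x)=0$. Now (c) contradicts Lemma
\ref{hessian}.

\medskip\noindent
\emph{The set $\mathcal U_\varepsilon$ is nonempty for small $\varepsilon$.}
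Fix $\varepsilon$ so small that $\varepsilon f\in\HH$ and the pair
$(0,\varepsilon f)$ satisfies (a). This is possible because the left side of
(a) is then $O(\varepsilon^2)$. We sharpen the saddle of $\varepsilon f$ with
Donaldson's logarithmic cutoff (\cite[Lemma 8]{D2}, \cite[Lemma 3.3]{LV}).
Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to
$0$ on $[-1,\infty)$. For $0<\eta<1$ set
\[
\rho=\chi(\eta\log|z|),\qquad b=\rho\cdot(y_1^2-x_1^2).
\]
The function $\rho$ is smooth, equals $1$ near $o$, and is supported in
$\{|z|\le e^{-1/\eta}\}\subset B$. Its derivatives of order $k=1,2$ are
$O(\eta|z|^{-k})$. Since $y_1^2-x_1^2$ is pluriharmonic, $b$, $db$ and
$\ddbar b$ all tend to $0$ uniformly as $\eta\to0$. Let $A_0$ be the
coefficient of $i\,dz_1\wedge d\bar z_1$ in $\omega_0$ at $o$, and take
\[
u_0=0,\qquad u_1=v=\varepsilon f+4A_0b.
\]
For small $\eta$ this pair lies in $\HH\times\HH$ and satisfies (a) and (b).

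It remains to check (c). On $K\setminus B$ we have $dv=\varepsilon\,df\ne0$. On
$B$, let $Y$ be half the Euclidean gradient of $f$. Then $|Y|=|z|$,
$Yf=2|z|^2$ and $Y(y_1^2-x_1^2)=2|z_1|^2$. Hence
\[
Yv=2\varepsilon|z|^2+8A_0\rho|z_1|^2+4A_0(y_1^2-x_1^2)\,Y\rho
\ \ge\ \big(2\varepsilon-O(\eta)\big)|z|^2.
\]
So for small $\eta$ the only critical point of $v$ in $B$ is $o$. At that point
$v_{z_1\bar z_1}=0$, so $A=A_0$, while
$v_{x_1x_1}=-2\varepsilon-8A_0<-8A$. Thus \eqref{bound} fails at $o$, and (c)
holds.
\end{proof}

\begin{thebibliography}{CTW}

\bibitem[C]{C} X. X. Chen, \emph{The space of K\"ahler metrics},
J. Differential Geom. 56 (2000), 189--234.

\bibitem[CTW]{CTW} J. Chu, V. Tosatti, B. Weinkove, \emph{On the $C^{1,1}$
regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE 3 (2017);
arXiv:1611.02390.

\bibitem[CEH]{CEH} D. Cohen-Steiner, H. Edelsbrunner, J. Harer,
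\emph{Stability of persistence diagrams}, Discrete Comput. Geom. 37 (2007),
103--120.

\bibitem[Da]{Da} T. Darvas, \emph{Morse theory and geodesics in the space of
K\"ahler metrics}, Proc. Amer. Math. Soc. 142 (2014), 2775--2782;
arXiv:1207.4465.

\bibitem[DL]{DL} T. Darvas, L. Lempert, \emph{Weak geodesics in the space of
K\"ahler metrics}, Math. Res. Lett. 19 (2012), 1127--1135; arXiv:1205.0840.

\bibitem[D1]{D1} S. K. Donaldson, \emph{Symmetric spaces, K\"ahler geometry and
Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, vol. 196 (1999),
13--33.

\bibitem[D2]{D2} S. K. Donaldson, \emph{Holomorphic discs and the complex
Monge--Amp\`ere equation}, J. Symplectic Geom. 1 (2002), 171--196.

\bibitem[H]{H} J. Hu, \emph{An obstacle for higher regularity of geodesics in
the space of K\"ahler potentials}, arXiv:1808.03498.

\bibitem[LV]{LV} L. Lempert, L. Vivas, \emph{Geodesics in the space of K\"ahler
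metrics}, Duke Math. J. 162 (2013), 1369--1381; arXiv:1105.2188.

\bibitem[M]{M} T. Mabuchi, \emph{Some symplectic geometry on compact K\"ahler
manifolds I}, Osaka J. Math. 24 (1987), 227--252.

\bibitem[Mi]{Mi} J. Milnor, \emph{Morse Theory}, Ann. of Math. Studies 51,
Princeton University Press, 1963.

\bibitem[S]{S} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic
manifolds}, Amer. J. Math. 114 (1992), 495--550.

\end{thebibliography}
\end{document}
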